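\documentclass[10pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Base}{\mathcal{S}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{C}_G}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\colim}{colim}

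\newlist{parts}{enumerate}{1}
\setlist[parts]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Higher Sheaf Models with Prescribed Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The oldest way to make the axiom of choice fail is by symmetry. In the models of
Fraenkel and Mostowski, a topological group acts on everything, and a family of
sets has no choice function because no such function is fixed by an open
subgroup. These models were later recognized as examples of Grothendieck toposes.
Blass~\cite{Blass79,Blass83} showed that the failure of choice can be measured by
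homological algebra: free abelian groups stop being projective, divisible groups
stop being injective, and discrete sets acquire cohomology. The same questions
can be asked in univalent type theory~\cite{HoTT}, which has a model in every
$\infty$-topos $\E$~\cite{Shulman19}. The sets of such a model, that is, the
$0$-truncated objects of $\E$, form a Grothendieck topos $\E_0$.

One may expect that what type theory says about sets in $\E$ can be read off from
$\E_0$. There is however a difficulty. A quantifier over all sets ranges over
\emph{families} of sets, indexed by arbitrary objects of $\E$, and such an object
need not be covered by a set. Christensen and Flaten~\cite{CF} met this problem
in their study of Ext groups in type theory. For sheaves on a $1$-category, they
prove that injectivity in type theory is the usual internal injectivity, and that
the Ext groups of type theory are the usual Ext sheaves. They leave the following
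questions open. Do injectivity and projectivity in the sense of type theory
depend only on $\E_0$, and do they agree with the internal notions of $\E_0$? Do
the Ext groups depend only on $\E_0$? Are injectivity and projectivity provably
independent of the universe over which one quantifies?

We answer all three questions negatively. For the first one, the failure occurs
over every non-degenerate topos. We show that \emph{every} Grothendieck topos is
the topos of sets of an $\infty$-topos in which countable choice is false, and in
which none of its non-zero modules is injective in the sense of type theory
(Theorem~\ref{main}). In particular, there is an $\infty$-topos whose sets are
exactly the ordinary sets, and which refutes choice for countable families of
two-element sets. In this model the free abelian group of countable rank has
non-zero Ext groups in every degree (Theorem~\ref{ext}). We also determine
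exactly which toposes can occur as the families of sets over a connected object,
once $\E_0$ is given (Theorem~\ref{classification}).

The main point is that the symmetries of a permutation model can be moved one
dimension up. We enlarge a site by adding $2$-cells which connect some of its
automorphisms to the identity. These automorphisms then act trivially on every
sheaf of sets. They are not lost, however: the old $\infty$-topos is the slice of
the new one over an inhabited object, and so the two validate the same sentences
of type theory. For the topological group $\ZZ^{\NN}$ we can do this with the
dense subgroup $\ZZ^{(\NN)}$ of sequences of finite support. By density, only the
ordinary sets remain.

We begin with this construction, for an arbitrary site. We describe next a site
carrying a generic sequence of torsors, and derive inside type theory what such a
sequence implies for modules. Combining the two gives the main theorem. A
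variation of the second site answers the question about universes
(Theorem~\ref{universes}). An appendix shows that our construction accounts for
all connected objects, as far as families of sets are concerned.

\section{Rigidification of a site}

We work in ZFC with enough inaccessible cardinals, and $\infty$-toposes are those
of Lurie~\cite{HTT}. We write $\PSh(\DD)$ and $\Sh(\DD)$ for the presheaves and
the sheaves of spaces on a site $\DD$, and $\yo$ for the Yoneda embedding. Thus
$\Sh(\DD)_0$ is the topos of sheaves of sets. An object $X$ is \emph{inhabited}
if $X\to 1$ is an effective epimorphism, and \emph{connected} if its
$0$-truncation $\norm{X}_0$ is terminal. The propositional truncation is written
$\norm{X}$.

\subsection{Sets and families of sets}

The type formers are interpreted by the corresponding operations of an
$\infty$-topos, and the universes by the object classifiers for sufficiently
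large inaccessible cardinals; see~\cite{Shulman19,CF}. A closed proposition,
possibly with parameters from $\E$, is \emph{valid} if its interpretation is
terminal. The functor $X^*\colon\E\to\E/X$ preserves all this structure, and it
is conservative if $X$ is inhabited. Hence we have the following.

\begin{lemma}\label{local}
Let $X$ be inhabited. A proposition is valid in $\E$ if, and only if, it is valid
in $\E/X$ with its parameters replaced by their images under $X^*$. \qed
\end{lemma}

In type theory, an $R$-module $I$ is \emph{$\UU$-injective} if, for every
injection $M\to M'$ of $R$-modules in the universe $\UU$, every linear map
$M\to I$ merely extends to $M'$. A module $P$ is \emph{$\UU$-projective} if, for
every surjection $M'\to M$ of $R$-modules in $\UU$, every linear map $P\to M$
merely lifts to $M'$. Following~\cite{CF}, we call a module in $\E_0$
\emph{HoTT-injective} or \emph{HoTT-projective} if the corresponding proposition
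is valid in $\E$ for sufficiently large $\UU$. \emph{Countable choice} for $\UU$
is the statement
\[
\textstyle\prod_{k:\NN}\norm{Y_k}\longrightarrow\norm{\prod_{k:\NN}Y_k}
\]
for all sequences of sets $Y_k$ in $\UU$.

On the other hand, a module $I$ in a Grothendieck topos is \emph{internally
injective} if the internal $\Hom_R(-,I)$ sends monomorphisms to epimorphisms, and
$P$ is \emph{internally projective} if the internal $\Hom_R(P,-)$ preserves
epimorphisms. In $\Set$ these are the ordinary notions. Unfolding the
interpretation of the quantifiers, $I$ is HoTT-injective exactly if $\Gamma^*I$
is internally injective in $(\E/\Gamma)_0$ for every object $\Gamma$ of $\E$, and
similarly for projectivity.

We need the standard description of the slices of a sheaf $\infty$-topos. Let
$\DD$ be a small $\infty$-category with a topology, and let $L$ be its
sheafification. For a presheaf $X$, we have $\PSh(\DD)/X\simeq\PSh(\DD/X)$, where
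$\DD/X$ is the $\infty$-category of elements of $X$. A sieve on an object $(V,x)$
of $\DD/X$ is the same as a sieve on $V$, so $\DD/X$ inherits a topology.

\begin{lemma}\label{slice}
Pullback along $X\to LX$ is an equivalence $\Sh(\DD)/LX\simeq\Sh(\DD/X)$.
\end{lemma}

\begin{proof}
This pullback is right adjoint to $L\colon\PSh(\DD)/X\to\Sh(\DD)/LX$, and it is
fully faithful since $L$ is left exact. It is thus enough to show that $L$ and
the sheafification $L'$ of $\DD/X$ invert the same maps over $X$. The functor $L$
preserves colimits and inverts the covering sieves of $\DD/X$, so it inverts
every map inverted by $L'$.

Conversely, let $S\to\yo V$ be a covering sieve of $\DD$. The map
$S\times X\to\yo V\times X$ is the colimit of its pullbacks to representables,
and these are covering sieves of $\DD/X$. So the colimit-preserving functor
$Z\mapsto L'(Z\times X)$ inverts covering sieves, and hence every map inverted by
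$L$. Now let $f\colon A\to B$ be a map over $X$ inverted by $L$. It is the
pullback of $f\times X$ along the graph $B\to B\times X$. Since $L'$ is left
exact and inverts $f\times X$, it inverts $f$.
\end{proof}

\subsection{Crossed presheaves}

Let $\CC$ be a small $1$-category. The next notion is the version for sites of
the crossed sheaves of Funk, Hofstra and Steinberg~\cite{FHS}.

\begin{definition}\label{crossed}
A \emph{crossed presheaf} on $\CC$ is a presheaf of groups $G$ with group
homomorphisms $\theta\colon G(U)\to\Aut(U)$ such that
\begin{enumerate}
\item $\theta(\delta)\circ f=f\circ\theta(f^*\delta)$ for $f\colon U\to V$ and
  $\delta$ in $G(V)$,
\item $\theta(\gamma)^*\delta=\gamma^{-1}\delta\gamma$ for $\gamma$ and $\delta$
  in $G(U)$.
\end{enumerate}
A presheaf of sets $A$ is \emph{$G$-trivial} if $\theta(\gamma)^*$ is the
identity of $A(U)$ for all $U$ and all $\gamma$ in $G(U)$.
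\end{definition}

We define a $2$-category $\CG$ with the same objects and morphisms as $\CC$. For
$f,g\colon U\to V$, a $2$-cell $\gamma\colon f\Rightarrow g$ is an element
$\gamma$ of $G(U)$ such that $f=g\circ\theta(\gamma)$. Vertical composition is
the multiplication of $G(U)$. So $\CG(U,V)$ is the action groupoid of $G(U)$ on
$\CC(U,V)$. By the second condition, such a $2$-cell satisfies
\begin{equation}\label{nat}
\gamma\cdot f^*\delta=g^*\delta\cdot\gamma\qquad\text{for all $\delta$ in $G(V)$.}
\end{equation}
The horizontal composite of $\gamma$ with $\delta\colon f'\Rightarrow g'$, where
$f',g'\colon V\to W$, is $\delta*\gamma=g^*\delta\cdot\gamma$. This is a $2$-cell
$f'f\Rightarrow g'g$, because the first condition gives
\[
f'f=g'\,\theta(\delta)\,g\,\theta(\gamma)=g'g\,\theta(g^*\delta\cdot\gamma).
\]
Horizontal composition is unital, and both bracketings of
$\epsilon*\delta*\gamma$ are equal to $(g'g)^*\epsilon\cdot g^*\delta\cdot\gamma$.
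For the interchange law, let $\gamma_1\colon f\Rightarrow g$ and
$\gamma_2\colon g\Rightarrow h$. Using~\eqref{nat} for $\gamma_2$, we get
\[
(\delta_2\delta_1)*(\gamma_2\gamma_1)
=h^*\delta_2\cdot h^*\delta_1\cdot\gamma_2\cdot\gamma_1
=h^*\delta_2\cdot\gamma_2\cdot g^*\delta_1\cdot\gamma_1
=(\delta_2*\gamma_2)(\delta_1*\gamma_1).
\]
All $2$-cells are invertible, and we regard $\CG$ as an $\infty$-category. We
write $j\colon\CC\to\CG$ for the inclusion.

Let $X_G(U)$ be the one-object groupoid $BG(U)$. A morphism $f$ acts by the
homomorphism $f^*$. By~\eqref{nat}, a $2$-cell $\gamma\colon f\Rightarrow g$ is a
natural transformation $f^*\Rightarrow g^*$. The formula for $\delta*\gamma$ is
the one for the horizontal composite of natural transformations. So $X_G$ is a
strict presheaf of groupoids on $\CG$.

\begin{proposition}\label{elements}
There is an equivalence $\CC\simeq\CG/X_G$ under which $j$ is the projection to
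$\CG$.
\end{proposition}

\begin{proof}
The restriction maps of $j^*X_G$ strictly preserve the base points. These base
points thus form a global element of $j^*X_G$, which is a lift of $j$ to a
functor $\CC\to\CG/X_G$. It is essentially surjective since each $X_G(U)$ is
connected.

The space of maps from $(U,*)$ to $(V,*)$ is the homotopy fiber of the functor
$\CG(U,V)\to BG(U)$ given by restriction of the base point of $X_G(V)$. This
functor sends a $2$-cell $\gamma$ to $\gamma$. It is the projection of an action
groupoid, hence a covering with fiber $\CC(U,V)$. So the lift is fully faithful.
\end{proof}

\subsection{Sheaves on the rigidified site}

Assume now that $\CC$ has a topology. Two isomorphic morphisms of $\CG$ differ by
precomposition with an automorphism. So $\CC$ and $\CG$ have the same sieves,
with the same pullbacks, and the topology of $\CC$ is also a topology on $\CG$.
We call the site $\CG$ the \emph{rigidification} of $\CC$ along $G$.

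\begin{theorem}\label{rigid}
Let $\E=\Sh(\CG)$ and let $X$ be the sheafification of $X_G$.
\begin{parts}
\item The object $X$ is connected and $1$-truncated.
\item There is an equivalence $\E/X\simeq\Sh(\CC)$ under which $X^*$ is $j^*$.
\item The functor $j^*$ is an equivalence from $\E_0$ to the category of
  $G$-trivial sheaves of sets on $\CC$.
\end{parts}
\end{theorem}

\begin{proof}
The presheaf $X_G$ is connected and $1$-truncated, and sheafification preserves
both properties. The second part follows from Lemma~\ref{slice} and
Proposition~\ref{elements}.

The objects of $\E_0$ are the sheaves with values in sets. A presheaf of sets on
$\CG$ is the same as a presheaf of sets on $\CC$ on which isomorphic morphisms of
$\CG$ act in the same way, that is, a $G$-trivial presheaf. By
Proposition~\ref{elements}, the functor $\CC/V\to\CG/V$ is an equivalence for
each $V$. It identifies the covering sieves, so the sheaf conditions for $A$ and
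for $j^*A$ are the same.
\end{proof}

By Lemma~\ref{local}, the $\infty$-toposes $\Sh(\CG)$ and $\Sh(\CC)$ validate the
same sentences, although the first one may have far fewer sets.

\section{A generic sequence of torsors}

In this section we fix a Grothendieck topos $\Base=\Sh(\BB)_0$, where $\BB$ is a
small $1$-category with a topology. We also fix a group $H$ with an element $h$
of infinite order. By choosing a representative in each coset $\langle h\rangle g$,
we get a function $d\colon H\to\ZZ$ such that
\[
d(hg)=1+d(g).
\]

\subsection{The site}

The objects of the category $\OO$ are the natural numbers. There are morphisms
$m\to n$ only if $m\geqslant n$, and they are then the elements
$u=(u_0,\dots,u_{n-1})$ of $H^n$. The composite of $u\colon m\to n$ and
$v\colon n\to l$ is the product $v\cdot u|_l$ in $H^l$, where $u|_l$ consists of
the first $l$ entries of $u$. The object $0$ is terminal.

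A sieve on $n$ which contains one morphism with domain $m$ contains all morphisms
with domain at least $m$. The non-empty sieves on $n$ are thus the sieves
$S_{n,m}$ of all morphisms with domain at least $m$, for $m\geqslant n$. They are
stable under pullback, and we take them as covering sieves. This is the usual
atomic site for the continuous actions of the topological group
$H^{\NN}$~\cite[Section~III.9]{MM}.

Let $p\colon m\to n$ be the morphism $(1,\dots,1)$. The automorphisms of $m$ over
$p$ are the elements of $H^m$ whose first $n$ entries are $1$. They form a group
$H^{m-n}$.

\begin{lemma}\label{descent}
For a presheaf $A$ on $\OO$, the space of descent data $\Map(S_{n,m},A)$ is the
space of homotopy fixed points of $H^{m-n}$ on $A(m)$.
\end{lemma}

\begin{proof}
We view $S_{n,m}$ as a full subcategory of $\OO/n$. Its full subcategory on the
object $p$ is $BH^{m-n}$. For an object $u$ of $S_{n,m}$, the morphisms from $u$
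to $p$ are the elements $c$ of $H^m$ with $c|_n=u$. The group $H^{m-n}$ acts
freely and transitively on this non-empty set. Hence the comma category of $u$
over $BH^{m-n}$ is contractible, and the inclusion of $BH^{m-n}$ is cofinal.
\end{proof}

Let $\CC=\BB\times\OO$. Its topology is generated by the sieves $S\times\yo n$,
for $S$ a covering sieve of $\BB$, and the sieves $\yo b\times S_{n,m}$. This
collection is stable under pullback, so a presheaf of sets is a sheaf exactly if
it is a sheaf in each variable.

For $A$ in $\Base$, we define $A^\flat(b,n)=A(b)$, with the morphisms of $\OO$
acting as identities. This is a sheaf by Lemma~\ref{descent}. The functor
$A\mapsto A^\flat$ is fully faithful, preserves finite limits, and has the right
adjoint $B\mapsto B(-,0)$. In particular, it preserves constant sheaves, rings
and modules.

\subsection{The torsors}

For $k$ in $\NN$, let $T'_k(b,n)$ be $H$ if $k<n$, and empty otherwise. A
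morphism $u$ of $\OO$ acts by $t\mapsto t\cdot u_k$, and the morphisms of $\BB$
act as identities. The group $H$ acts on this presheaf by left multiplication,
and $(g,t)\mapsto(gt,t)$ is an isomorphism $H\times T'_k\to T'_k\times T'_k$.
Every object is covered by objects on which $T'_k$ is not empty. So the
sheafification $T_k$ is a torsor for the constant group $H$.

The natural numbers of $\Sh(\CC)$ are a countable coproduct of copies of $1$.
Hence the $T_k$ form a sequence of torsors in the sense of type theory. For
$t,t':T_k$ we write $t/t'$ for the element $g:H$ such that $gt'=t$.

Let $A$ be an abelian group in $\Base$. For $a:A^\flat$ we define the set
\[
P_k(a)=\{\varphi:T_k\to A^\flat\mid
  \varphi(ht)=a+\varphi(t)\text{ for all }t:T_k\}.
\]

\begin{lemma}\label{key}
The following are valid in $\Sh(\CC)$, for all $a:A^\flat$.
\begin{parts}
\item Each $P_k(a)$ is merely inhabited.
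\item If $\prod_{k:\NN}P_k(a)$ is merely inhabited, then $a=0$.
\end{parts}
\end{lemma}

\begin{proof}
For the first part we may assume given $t':T_k$. Then
$\varphi(t)=d(t/t')\cdot a$ is in $P_k(a)$.

For the second part, it is enough to show that the first projection of the sheaf
of sets $\sum_{a:A^\flat}\prod_kP_k(a)$ is zero. A section of this sheaf over
$U=(b,n)$ consists of an element $a$ of $A(b)$ and, for each $k$, a map of
presheaves $\varphi_k\colon\yo U\times T'_k\to A^\flat$ satisfying the equation
which defines $P_k(a)$. We only use $\varphi_n$.

Let $U'=(b,n+1)$. Consider the morphism $p\colon U'\to U$ given by $(1,\dots,1)$,
the automorphism $\sigma$ of $U'$ given by $(1,\dots,1,h)$, both with component
$\id_b$ in $\BB$, and the element $t=1$ of $T'_n(U')$. We have $p\sigma=p$ and
$\sigma^*t=ht$. Since $\sigma^*$ is the identity of $A^\flat(U')=A(b)$, we get
\[
\varphi_n(p,t)=\sigma^*\varphi_n(p,t)=\varphi_n(p,ht)=a+\varphi_n(p,t)
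\]
in $A(b)$. Hence $a=0$.
\end{proof}

\subsection{Consequences for modules}

\begin{proposition}\label{consequences}
Let $R$ be a ring and $I$ an $R$-module in $\Base$. Let $\UU$ be a universe of
$\Sh(\CC)$ containing $R^\flat$, $I^\flat$ and the $T_k$. The following are valid
in $\Sh(\CC)$.
\begin{parts}
\item Countable choice for $\UU$ is false.
\item If $I^\flat$ is $\UU$-injective, then it is zero.
\item If the free $R^\flat$-module on $\NN$ is $\UU$-projective, then $R^\flat$
  is zero.
\end{parts}
\end{proposition}

\begin{proof}
We reason in type theory and omit the superscript $\flat$. A direct sum over
$\NN$ consists of the sequences which are eventually zero. Such sums preserve
injections and surjections.

The first part is Lemma~\ref{key} for $A=\ZZ/2$ and $a=1$.

Assume that $I$ is $\UU$-injective. The inclusion $I\to I^{T_k}$ of the constant
functions is injective, since $T_k$ is merely inhabited. So the sum map
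$\bigoplus_kI\to I$ merely extends to $\bigoplus_kI^{T_k}$. As our goal is a
proposition, we can fix such an extension. It gives a sequence of linear maps
$r_k\colon I^{T_k}\to I$ which send each constant function to its value. For
$a:I$ we define
\[
\varphi_k(t)=r_k\bigl(\lambda_{t':T_k}\,d(t/t')\cdot a\bigr).
\]
We have $(ht)/t'=h\,(t/t')$, so replacing $t$ by $ht$ adds the constant function
$a$ to the argument of $r_k$. Thus $\varphi_k$ is in $P_k(a)$ for all $k$, and
$a=0$ by Lemma~\ref{key}.

For the last part we take $A=R$. The set $M_k=\sum_{a:R}P_k(a)$ is a submodule of
$R\times R^{T_k}$, and its first projection is surjective by Lemma~\ref{key}. If
$\bigoplus_kR$ is $\UU$-projective, the surjection
$\bigoplus_kM_k\to\bigoplus_kR$ merely has a section $s$. Let $e_k$ be the $k$th
basis vector. The $k$th component of $s(e_k)$ is a pair $(1,\varphi_k)$ with
$\varphi_k$ in $P_k(1)$. Hence $1=0$ by Lemma~\ref{key}.
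\end{proof}

So far, these failures can be seen in the topos $\Sh(\CC)_0$, which contains the
torsors $T_k$. We now remove the torsors from the topos of sets.

\section{Models with prescribed sets}

\subsection{Case of an arbitrary topos}

\begin{theorem}\label{main}
Let $\Base$ be a Grothendieck topos. There is an $\infty$-topos $\E$ with
$\E_0\simeq\Base$ which has the following properties.
\begin{parts}
\item The negation of countable choice is valid, already for sequences of
  two-element sets.
\item For every ring $R$ in $\Base$, the only HoTT-injective $R$-module is $0$.
\item For every non-zero ring $R$ in $\Base$, the free module $R^{(\NN)}$ is not
  HoTT-projective.
\end{parts}
\end{theorem}

\begin{proof}
We use the site $\CC=\BB\times\OO$ for the additive group $H=\ZZ$, with $h$ its
positive generator. Let $G$ be the constant presheaf on $\ZZ^{(\NN)}$. At the
object $(b,n)$ we define
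\[
\theta(\gamma)=(\id_b,\gamma|_n).
\]
For a morphism $(f,u)\colon(b',m)\to(b,n)$, both sides of the first condition of
Definition~\ref{crossed} are $(f,u+\delta|_n)$. The second condition holds since
$G$ is constant and abelian. So $G$ is a crossed presheaf, and we let
$\E=\Sh(\CG)$.

We claim that the $G$-trivial sheaves of sets are, up to isomorphism, the sheaves
$A^\flat$. These are clearly $G$-trivial. Conversely, let $B$ be a $G$-trivial
sheaf. The map $\ZZ^{(\NN)}\to\ZZ^m$ is surjective, so $\ZZ^m$ acts trivially on
$B(b,m)$. By Lemma~\ref{descent} and the sheaf condition for $S_{0,m}$, the
restriction $B(b,0)\to B(b,m)$ is a bijection. Hence the counit
$B(-,0)^\flat\to B$ is an isomorphism.

By Theorem~\ref{rigid} we get $\E_0\simeq\Base$, and an inhabited object $X$ with
$\E/X\simeq\Sh(\CC)$ such that $X^*A=A^\flat$ for $A$ in $\Base$. The statements
of Proposition~\ref{consequences} do not mention the torsors $T_k$; their only
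parameters are $R^\flat$ and $I^\flat$. By Lemma~\ref{local} they are valid in
$\E$, for all sufficiently large universes. This proves the theorem, except for
the claim about two-element sets. For this, note that the sequence used in the
proof of Proposition~\ref{consequences}(i) is $P_k(1)$ for $A=\ZZ/2$. Since $h$
generates $H$, evaluation at any $t:T_k$ is a bijection from $P_k(1)$ to $\ZZ/2$.
\end{proof}

The abelian groups of a Grothendieck topos have enough injectives, and injective
objects are internally injective. We thus get a counterexample over every
non-degenerate topos.

\begin{corollary}
Every non-degenerate Grothendieck topos is the topos of sets of an $\infty$-topos
in which some internally injective abelian group is not HoTT-injective. \qed
\end{corollary}

\subsection{Case of ordinary sets}

In this subsection, $\BB$ is the terminal category with the trivial topology, and
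$\E$ is the $\infty$-topos constructed above. Both $\E$ and the $\infty$-topos of
spaces have $\Set$ as their topos of sets. Excluded middle is valid in $\E$,
since the subobject classifier of $\E$ is the one of $\E_0$.

\begin{corollary}\label{ordinary}
In $\E_0$ every epimorphism splits, the group $\QQ$ is internally injective, and
the group $\ZZ^{(\NN)}$ is internally projective. In $\E$ countable choice is
false, no non-zero abelian group is HoTT-injective, and the HoTT-projective
abelian groups are exactly the free ones of finite rank.
\end{corollary}

\begin{proof}
Only the last statement remains to be shown. Free groups of finite rank are
provably projective. A HoTT-projective group is projective in $\Set$, hence free.
If its rank were infinite, its retract $\ZZ^{(\NN)}$ would be HoTT-projective.
\end{proof}

In spaces, the axiom of choice is valid, $\QQ$ is HoTT-injective and
$\ZZ^{(\NN)}$ is HoTT-projective. So none of these three properties is determined
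by the topos of sets.

We turn to the Yoneda Ext groups of type theory. We use the following theorem of
Christensen and Flaten~\cite{CF}: in the $\infty$-topos of sheaves on a
$1$-category, the interpretation of $\Ext^n_R(B,A)$ is the usual Ext sheaf.
Recall that the latter is the sheafification of the presheaf sending $U$ to the
$n$th Ext group of the restrictions of $B$ and $A$ to $U$.

\begin{theorem}\label{ext}
For every $n\geqslant1$ and every non-zero abelian group $A$, the interpretation
of $\Ext^n_{\ZZ}(\ZZ^{(\NN)},A)$ is non-zero in $\E$, and zero in spaces.
\end{theorem}

\begin{proof}
In spaces it is the ordinary Ext group, which vanishes. For $\E$, it is enough to
show that the interpretation in $\E/X\simeq\Sh(\OO)$ is non-zero.

The topos $\Sh(\OO)_0$ is the topos of continuous $\ZZ^{\NN}$-sets. Its slice
over $\yo m$ is the topos of continuous $K_m$-sets, where $K_m$ is the open
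subgroup of sequences whose first $m$ entries are zero. We write $H^n(K_m,A)$ for
the cohomology of this topos. Since Ext turns direct sums in its first argument
into products, the Ext sheaf is the sheafification of
\[
m\longmapsto\textstyle\prod_{k\in\NN}H^n(K_m,A).
\]
Fix a non-zero class $c$ in $H^n(\ZZ^n,A)\cong A$. Let $c_k$ in $H^n(K_0,A)$ be
its inverse image along the projection $\ZZ^{\NN}\to\ZZ^n$ onto the coordinates
$k,\dots,k+n-1$. The sequence $(c_k)$ defines a global section of the Ext sheaf.
If this section were zero, there would be an $m$ such that every $c_k$ restricts
to zero on $K_m$. But the inclusion of the coordinates $m,\dots,m+n-1$ is a
continuous homomorphism $\ZZ^n\to K_m$, and the inverse image of $c_m$ along it
is $c$. So the section is not zero.
\end{proof}

\begin{remark}
For injectivity and projectivity, the result cannot be improved by one dimension.
The type of sets in a universe is a $1$-type, so the families of sets over
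$\Gamma$ are the same as those over $\norm{\Gamma}_1$. Hence the $1$-truncated
objects of an $\infty$-topos do determine which modules are HoTT-injective or
HoTT-projective.
\end{remark}

\section{Variation with a large group}

We now show that injectivity and projectivity may depend on the universe. We use
the site $\OO$ again, with $\BB$ trivial and without rigidification. This time we
hide the torsors by making them too large for the first universe.

Let $\kappa$ be an inaccessible cardinal. We call a space \emph{small} if it is
essentially $\kappa$-small. Every group embeds in an algebraically closed group,
and algebraically closed groups are simple and acyclic; see~\cite{BDH}. We can
thus take for $H$ a simple acyclic group containing $\ZZ^{(\kappa)}$.

\begin{lemma}\label{constant}
If the connected components of a space $K$ are small, then the constant presheaf
on $K$ is a sheaf on $\OO$.
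\end{lemma}

\begin{proof}
By Lemma~\ref{descent} we have to show that $K\to\Map(BH^r,K)$ is an equivalence
for all $r$. By induction it is enough to treat $r=1$, that is, to show that the
space of pointed maps $\Map_*(BH,K)$ is contractible for every base point of $K$.

Since $H$ is simple and has cardinality at least $\kappa$, every such map is
trivial on fundamental groups. It thus factors through the plus construction of
$BH$, which is contractible since $H$ is acyclic. So $\Map_*(BH,K)$ is connected.
Its loop space is $\Map_*(\Sigma BH,K)$, and $\Sigma BH$ is contractible, being
simply connected and acyclic.
\end{proof}

We call a map of presheaves $A\to\Gamma$ a \emph{small local system} if its
naturality squares are pullbacks and its fibers $A_x$, for $x$ in $\Gamma(n)$,
are small. By descent in spaces~\cite[Section~6.1.3]{HTT}, taking colimits is an
equivalence from the small local systems over $\Gamma$ to the spaces over
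$\colim\Gamma$ with small fibers.

Let $\VV$ be the constant presheaf on the space of small spaces, and let
$\widetilde\VV$ be the constant presheaf on the space of pointed small spaces.
Maps from $\Gamma$ to a constant presheaf correspond to maps out of
$\colim\Gamma$. So $\widetilde\VV\to\VV$ classifies the small local systems, and
in particular it is univalent. As $\kappa$ is inaccessible, Lemma~\ref{constant}
shows that $\VV$ and $\widetilde\VV$ are sheaves. It follows that the domain of a
small local system over a sheaf is a sheaf.

\begin{proposition}\label{closure}
In $\Sh(\OO)$, the universe $\VV$ contains $0$, $1$ and $\NN$, and is closed
under dependent sums, dependent products, identity types, pushouts and
truncations. On small local systems, these operations are computed fiber by
fiber, as in spaces.
\end{proposition}

\begin{proof}
We first argue in presheaves. There, all these operations except dependent
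products are computed levelwise and commute with pullback, so the claim holds for
them. Let $B\to A$ and $A\to\Gamma$ be small local systems, and let $x$ be in
$\Gamma(n)$. The fiber of $\prod_AB$ at $x$ is the space of sections of
$x^*B\to x^*A$, where $x^*$ is pullback to $\yo n$. The colimit of $\yo n$ is
contractible, so this is the space of sections of $B_x\to A_x$. It is small since
$\kappa$ is inaccessible. The restriction maps induce equivalences on the fibers
of $A$ and $B$, and hence on the fibers of $\prod_AB$.

The sheaves are the modal types of the presheaf model for the left exact modality
determined by descent data. Dependent sums, dependent products and identity types
of modal types are computed as in presheaves, and the other operations by
reflecting the result obtained in presheaves~\cite{RSS,CRS}. Here this result is
a small local system over a sheaf, so the reflection does not change it.
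\end{proof}

Let $\UU$ be a universe of $\Sh(\OO)$ large enough to contain $\VV$ and the
$T_k$. We take $\VV$ as first universe and $\UU$ as second one.\footnote{To obtain
the closure properties of $\VV$ with the same strictness as for the other
universes, one can present it as a subtype of a standard universe $\UU_1$, and
take for $\UU$ a standard universe containing $\UU_1$.}

\begin{theorem}\label{universes}
In this model, the axiom of choice holds for $\VV$, the group $\QQ$ is
$\VV$-injective and the group $\ZZ^{(\NN)}$ is $\VV$-projective. The negations of
these three statements hold for $\UU$.
\end{theorem}

\begin{proof}
Each statement for $\VV$ quantifies universally over some types and families in
$\VV$ with some structure, and then asserts a proposition built from these by the
operations of Proposition~\ref{closure}. Over any context, this proposition is a
small local system. Its fibers are the truth values of the same statement for
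ordinary sets or abelian groups, so they are all contractible. The statements for
$\UU$ follow from Proposition~\ref{consequences}.
\end{proof}

\begin{corollary}
Univalent type theory with pushouts and truncations does not prove that
injectivity or projectivity of abelian groups is independent of the universe. \qed
\end{corollary}

\section{Related and future work}

The symmetry argument of Lemma~\ref{key} is the one of Fraenkel's model with
countably many pairs. The use of torsors and of abelian groups to detect the
failure of choice is due to Blass~\cite{Blass79,Blass83}, who also gave a model
of ZF without non-zero injective abelian groups. Coquand, Mannaa and
Ruch~\cite{CMR} refute countable choice in a stack model of type theory. In all
these models, the counterexamples are sets of the model. What is new in
Theorem~\ref{main} is that they exist only over a $1$-type, and that the sets of
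the model can be prescribed.

Inside a $1$-topos, internal injectivity is stable under slicing, by work of
Harting; see~\cite{Blechschmidt}. Corollary~\ref{ordinary} shows that this does
not extend to slicing over a $1$-type. It also shows that the quantifiers over
sets in $\E$ differ from those of the stack semantics~\cite{Shulman10} of $\E_0$.

Crossed sheaves and the associated quotients of toposes were introduced
in~\cite{FHS} and studied further by Henry~\cite{Henry}. The name rigidification
is taken from the analogous operation on algebraic stacks~\cite{ACV}, which
exhibits a stack as a gerbe over a stack with smaller automorphism groups.
Theorem~\ref{rigid} says that a topos is similarly a gerbe over its quotient,
provided that the quotient is formed among $\infty$-toposes.

We have not considered the question, also raised in~\cite{CF}, of the size of the
higher Ext groups. We expect that there are analogues of Theorem~\ref{main} in
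which the $n$-types are prescribed and choice fails for families of $n$-types.
This would need a rigidification along higher groups, which we do not develop
here.

\appendix

\section{General results for connected objects}

Let $X$ be a connected object of an $\infty$-topos $\E$. We describe exactly how
$\E_0$ can sit inside the topos $(\E/X)_0$ of families of sets over $X$.

A \emph{crossed sheaf}~\cite{FHS} in a Grothendieck topos $\F$ is a group object
$G$ with a right action on every object of $\F$, such that every morphism of $\F$
is equivariant and the action on $G$ is conjugation. We write $\F^G$ for the full
subcategory of objects on which the action is trivial.

\begin{theorem}\label{classification}
Let $\F$ be a Grothendieck topos and $\Base$ a full subcategory of $\F$ closed
under isomorphisms. The following conditions are equivalent.
\begin{enumerate}
\item There are an $\infty$-topos $\E$, a connected object $X$ and an equivalence
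  $(\E/X)_0\simeq\F$ under which $X^*$ is an equivalence from $\E_0$ to $\Base$.
\item There is a crossed sheaf $G$ in $\F$ such that $\Base=\F^G$.
\end{enumerate}
In that case one can choose $X$ to be $1$-truncated and $\E/X$ to be the
$\infty$-topos of sheaves on a $1$-category.
\end{theorem}

\begin{proof}
Assume the first condition. We reason in the type theory of $\E$. The family of
groups $G(x)=\norm{x=x}_0$ acts by transport on every family of sets $A$ over
$X$. Every map of families is equivariant, and the action on $G$ is conjugation.
The action on a constant family is trivial. Conversely, assume that the action on
$A$ is trivial, and consider the map
\[
A(x)\longrightarrow\norm{\textstyle\sum_XA}_0 .
\]
It is surjective since $X$ is connected. If $a$ and $a'$ have the same image,
there merely exists a loop at $x$ which transports $a$ to $a'$, and so $a=a'$.
Hence $A$ is isomorphic to a constant family, and $\Base=\F^G$.

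Assume the second condition. Choose a small full subcategory $\CC$ of $\F$ with a
topology such that $\F\simeq\Sh(\CC)_0$. We view $G$ as a presheaf on $\CC$. For
$\gamma\colon U\to G$, define $\theta(\gamma)\colon U\to U$ by
$\theta(\gamma)(u)=u\cdot\gamma(u)$. By equivariance, every $a\colon U\to A$
satisfies
\begin{equation}\label{action}
a\bigl(\theta(\gamma)(u)\bigr)=a(u)\cdot\gamma(u).
\end{equation}
Taking $A=G$ gives the second condition of Definition~\ref{crossed}. Taking $a=f$
and $\gamma=f^*\delta$ gives the first one. We have $\theta(1)=\id$ and
\[
\theta(\gamma)\bigl(\theta(\delta)(u)\bigr)
=\bigl(u\cdot\delta(u)\bigr)\cdot\bigl(\delta(u)^{-1}\gamma(u)\delta(u)\bigr)
=\theta(\gamma\delta)(u),
\]
so $\theta$ is a homomorphism to $\Aut(U)$. Thus $G$ is a crossed presheaf.
By~\eqref{action}, the $G$-trivial sheaves are the objects of $\F^G$. We conclude
by Theorem~\ref{rigid}.
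\end{proof}

As an example, let $\F$ be the topos of continuous actions of the group of all
permutations of a countably infinite set of atoms, which is the basic Fraenkel
model. The permutations of finite support form a crossed sheaf $G$. They are
dense, so $\F^G$ is $\Set$. Internally, the set of atoms is \emph{amorphous}: it
is not finite, and each of its subsets is finite or cofinite. The mere existence
of an amorphous set is a sentence without parameters, so Lemma~\ref{local} gives
the following.

\begin{corollary}
There is an $\infty$-topos whose topos of sets is $\Set$ and in which the mere
existence of an amorphous set is valid. \qed
\end{corollary}

\end{document}
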